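\documentclass[11pt]{amsart}

\usepackage{amssymb}
\usepackage[colorlinks=true]{hyperref}

\newcommand{\RR}{\mathbb{R}}
\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\B}{\mathcal{B}}
\newcommand{\Str}{\mathcal{S}}

\DeclareMathOperator{\Gr}{Gr}
\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\Lus}{Lus}
\DeclareMathOperator{\Span}{span}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{problem}[theorem]{Problem}
\newtheorem*{thmcells}{Theorem \ref{thm:cells}}
\newtheorem*{thmnetworks}{Theorem \ref{thm:networks}}
\newtheorem*{thmtwo}{Theorem \ref{thm:two}}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\begin{document}

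\title{The one-loop positive Grassmannian is built from shifts}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We show that for all $k$ and $n$, the nonnegative one-loop Grassmannian of
Arkani-Hamed and Trnka is a disjoint union of finitely many cells, each built
from a coordinate flag by a sequence of shifts. Bai, He, and Lam constructed
such cells for $k=1$ in 2015, and left higher $k$ open. We also show that every
point of the positive one-loop Grassmannian comes from a planar network with a
hidden pair of particles, and that the corresponding statement is false at every
higher loop order.
\end{abstract}

\maketitle

\section{Introduction}\label{sec:intro}

The \emph{nonnegative Grassmannian} $\Gr_{\ge0}(k,n)$ consists of the $k$-planes
in $\RR^n$ whose Pl\"ucker coordinates are nonnegative. Although it is defined
by inequalities, Postnikov \cite{Pos} showed that it can be constructed
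explicitly. It is a finite disjoint union of cells parametrized by positive
orthants, and each of its points is the boundary measurement of a planar
network. The cells can be built from coordinate subspaces by elementary column
operations known as \emph{BCFW bridges} \cite{ABC,Lam}.

\emph{Loop Grassmannians} were introduced by Arkani-Hamed and Trnka \cite{AT} in
2013. The \emph{$L$-loop amplituhedron} is by definition a linear image of the
nonnegative $L$-loop Grassmannian $\Gr_{\ge0}(k,n;L)$. For $L=0$ this is
Postnikov's space. For $L=1$ it is the space of flags
\[
V\subset W\subseteq\RR^n,\qquad V\in\Gr_{\ge0}(k,n),\quad W\in\Gr_{\ge0}(k+2,n).
\]
The definition was motivated by \emph{hiding} pairs of adjacent columns in a
larger positive matrix, but Arkani-Hamed and Trnka observed that not every
positive configuration arises in that way. In the diagrams of Bai and He
\cite{BH}, the hidden pairs are allowed to lie in the interior of a network.

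Much less is known about these spaces than about $\Gr_{\ge0}(k,n)$, even for
$L=1$. Lusztig's nonnegative flag varieties have cell decompositions
\cite{Lus,MR,Rie}, and for consecutive ranks there is a well developed theory of
flag positroids \cite{BEW}. However, the ranks $k$ and $k+2$ are not
consecutive, and Bloch and Karp \cite{BK} showed that Lusztig's space is
strictly smaller than $\Gr_{\ge0}(k,n;1)$ whenever $1\le k\le n-3$. Bai, He, and
Lam \cite[Section 3]{BHL} treated the case $k=1$, where a flag is essentially a
convex polygon. They described cells, built them from coordinate flags by column
operations called \emph{shifts}, and left the geometry of higher $k$ open.

More recently, Tessler \cite{Tes} proved that the BCFW cells tile the one-loop
amplituhedron, and pointed to the absence of a one-loop theory of positroids as
a major complication. Galashin \cite{Gal} proved the tiling at all loop orders,
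using punctured planar bipartite graphs. The cells in these works have dimension
$4k+4L$, so they cannot fill the loop Grassmannian itself when $n>k+4$.

We address the following problem, whose first part is a precise form of the
question left by Bai, He, and Lam.

\begin{problem}\label{problem}
Can $\Gr_{\ge0}(k,n;1)$ be divided, for every $k$, into finitely many cells
built from coordinate flags by shifts? For which $L$ does every positive point
of every $L$-loop Grassmannian come from a planar network with $L$ hidden pairs?
\end{problem}

Our main theorem answers the first question. \emph{Shift cells} are defined in
Section \ref{sec:loop}; each one is parametrized by a positive orthant through a
polynomial map with a rational inverse.

\begin{thmcells}
For all $k\ge0$ and $n\ge k+2$, the space $\Gr_{\ge0}(k,n;1)$ is a disjoint
union of finitely many shift cells.
\end{thmcells}

The proof shares its use of cyclic intervals and signs with the method by which Ardila, Rinc\'on, and Williams \cite{ARW}
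showed that positively oriented matroids are realizable. They use the
description of positroid polytopes by cyclic intervals to locate any obstruction
on a face, and then rule it out by comparing the signs of a few bases on that
face. In our setting there are two positroids, and the difficulty is to find a
bridge that can be removed from both at once. A bridge is obstructed by a cyclic
interval in one of the two polytopes. A comparison of signs rules out one
relative position of these intervals, and this is enough to leave some bridge
unobstructed.

The answer to the second question is $L\le1$.

\begin{thmnetworks}
Every point of $\Gr_{>0}(k,n;1)$ is represented by a planar network with one
hidden pair, and every point of $\Gr_{\ge0}(k,n;1)$ is a limit of such points.
For given $k$ and $n$, finitely many underlying graphs suffice.
\end{thmnetworks}

\begin{thmtwo}
Let $L\ge2$, $k\ge1$, and $n\ge k+2L+1$. Then $\Gr_{>0}(k,n;L)$ has a nonempty
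open subset no point of which is represented by a planar network with $L$ hidden
pairs.
\end{thmtwo}

The paper is organized as follows. Section \ref{sec:positroids} collects what we
need about positroids, and Section \ref{sec:loop} introduces loop Grassmannians
and shift cells. Section \ref{sec:cells} finds the common bridge and proves the
main theorem. Sections \ref{sec:networks} and \ref{sec:two} treat planar
networks at one loop and at higher loop orders, respectively.

\section{Positroids}\label{sec:positroids}

We use the standard terminology of matroid theory \cite{Oxley}. Let $A$ be a
real $d\times n$ matrix of rank $d$, with columns $a_1,\dots,a_n$. For a
$d$-subset $S\subseteq[n]$, we write $\Delta_S(A)$ for the maximal minor on the
columns in $S$. The sets $S$ with $\Delta_S(A)\ne0$ are the bases of a matroid
$M$, which depends only on the row span of $A$. An element $i$ is a loop of $M$
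if $a_i=0$, and a coloop if the standard basis vector $e_i$ lies in the row
span. (Loops of a matroid are unrelated to the loop order $L$.)

\begin{definition}
The matrix $A$, and its row span, are called \emph{nonnegative} if all
$\Delta_S(A)\ge0$, and \emph{positive} if all $\Delta_S(A)>0$. The matroid of a
nonnegative matrix is a \emph{positroid}.
\end{definition}

The \emph{polytope} $\Gamma_M$ is the convex hull of the indicator vectors $e_B$
of the bases of $M$. For integers $i$ and $j$ we put $[i,j]=\{i,i+1,\dots,j\}$,
which is empty if $j<i$. We identify a set of integers that are distinct modulo
$n$ with its image in $[n]$. The images of the intervals are the \emph{cyclic
intervals}.

\begin{proposition}[{\cite[Proposition 5.7]{ARW0}, \cite{LP}}]\label{prop:facets}
If $M$ is a positroid of rank $d$ on $[n]$, then $\Gamma_M$ is cut out of the
hyperplane $x_1+\dots+x_n=d$ by inequalities $\sum_{j\in I}x_j\le c_I$ in which
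$I$ is a cyclic interval.
\end{proposition}

Suppose that $A$ is nonnegative. We extend its columns to all integer indices by
$a_{i+n}=(-1)^{d-1}a_i$. Moving a column past $d-1$ others multiplies a
determinant by $(-1)^{d-1}$, so
\begin{equation}\label{eq:cyclic}
\det(a_{i_1},\dots,a_{i_d})=\Delta_{\{i_1,\dots,i_d\}}(A)\ge0
\quad\text{for } i_1<\dots<i_d<i_1+n.
\end{equation}
The \emph{bounded affine permutation} of $M$ \cite{KLS,Pos} is the function
$f:\ZZ\to\ZZ$ given by
\[
f(i)=\min\{j\ge i \mid a_i\in\Span(a_{i+1},\dots,a_j)\}.
\]
It satisfies $i\le f(i)\le i+n$ and $f(i+n)=f(i)+n$. We have $f(i)=i$ exactly
when $i$ is a loop, and $f(i)=i+n$ exactly when $i$ is a coloop.

\begin{definition}
Let $n\ge2$ and fix $i\in[n]$. A set $S\subseteq[n]$ is \emph{movable at $i$} if
$i\in S$ and $i+1\notin S$, and in that case we write $S^+=(S-i)\cup\{i+1\}$. A
collection of sets is \emph{closed at $i$} if it contains $S^+$ for each of its
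movable members $S$. A matroid is closed at $i$ if its collection of bases is.
\end{definition}

The next lemma is the usual criterion for a bridge; compare \cite{Lam}. We read
it off from the polytope.

\begin{lemma}\label{lem:closed}
If $f(i)\le f(i+1)$, then the positroid $M$ is closed at $i$.
\end{lemma}

\begin{proof}
Suppose that $B$ is a movable basis and that $B^+$ is not a basis. Then
$e_{B^+}\notin\Gamma_M$, so Proposition \ref{prop:facets} gives a cyclic
interval $I$ with
\[
|B^+\cap I|>c_I\ge r_M(I)\ge|B\cap I|,
\]
where $r_M$ is the rank function. It follows that $i+1\in I$, that $i\notin I$,
and that $|B\cap I|=r_M(I)$. Write $I=[i+1,j]$ with $j<i+n$. The set $B\cap I$
spans $I$ and is contained in $[i+2,j]$, so $f(i+1)\le j$. Since $B$ is
independent and contains $i$, the element $i$ is not spanned by $I$. Hence
$f(i)>j\ge f(i+1)$.
\end{proof}

\section{Loop Grassmannians and shift cells}\label{sec:loop}

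Throughout we assume that $k+2L\le n$. Given a $k\times n$ matrix $C$, matrices
$D_1,\dots,D_L$ of size $2\times n$, and a set $J\subseteq[L]$, let $C_J$ be the
matrix obtained by stacking $C$ and the $D_\ell$ with $\ell\in J$. Since each
$D_\ell$ has two rows, the maximal minors of $C_J$ do not depend on the order of
stacking.

\begin{definition}[{\cite{AT}; see also \cite{Tes}}]
The \emph{$L$-loop Grassmannian} $\Gr(k,n;L)$ is the space of tuples
$(V,W_1,\dots,W_L)$, where $V$ and $W_\ell$ are the row spans of $C$ and
$C_{\{\ell\}}$ for some $C,D_1,\dots,D_L$ such that every $C_J$ has full rank.
The \emph{nonnegative part} $\Gr_{\ge0}(k,n;L)$ consists of the points with a
representative for which every $C_J$ is nonnegative. The \emph{positive part}
$\Gr_{>0}(k,n;L)$ is the open subset where every $C_J$ can be made positive.
\end{definition}

We always use nonnegative representatives. A change of representative multiplies
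the minors of $C_J$ by $c\prod_{\ell\in J}c_\ell$, for some positive constants
$c,c_1,\dots,c_L$.

The group $\GL_n(\RR)$ acts on $\Gr(k,n;L)$ on the right, by column operations.
All the ranks $k+2|J|$ have the same parity. By \eqref{eq:cyclic}, the following
operations therefore preserve the nonnegative part.
\begin{itemize}
\item The \emph{rotation} moves the first column to the end and multiplies it by
$(-1)^{k-1}$. It relabels the minors cyclically.
\item The \emph{bridge} $x_i(t)$, with $t>0$, adds $t$ times column $i$ to
column $i+1$. For $i=n$ it adds $(-1)^{k-1}t$ times column $n$ to column $1$.
\item The \emph{opposite bridge} $y_i(t)$ is the transpose of $x_i(t)$.
\end{itemize}
For any real $t$, the effect of $x_i(t)$ on the minors of each $C_J$ is
\begin{equation}\label{eq:bridge}
\Delta_{S^+}\longmapsto\Delta_{S^+}+t\,\Delta_S\qquad\text{for $S$ movable at $i$},
\end{equation}
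and all other minors are unchanged.

A square matrix is \emph{totally positive} if its minors of all sizes are
positive. Such matrices form an open subset of $\GL_n(\RR)$ whose closure
contains the identity. Each of them is a product of a positive diagonal matrix
and matrices $x_i(t)$ and $y_i(t)$ with $i<n$ and $t>0$, and one fixed sequence
of factors works for all of them \cite{FZ}. By the Cauchy--Binet formula, a
totally positive matrix maps $\Gr_{\ge0}(k,n;L)$ into $\Gr_{>0}(k,n;L)$. In
particular, the positive part is dense in the nonnegative part.

We now take $L=1$, so that the points are flags $F=(V,W)$.

\begin{definition}
Let $F=(V,W)\in\Gr_{\ge0}(k,n;1)$, and let $M$ and $N$ be the positroids of $V$
and $W$. The \emph{type} of $F$ is the collection $\B$ of all bases of $M$ and
all bases of $N$. The \emph{stratum} $\Str(\B)$ is the set of nonnegative flags
of type $\B$.
\end{definition}

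We write $\Delta_S(F)$ for the minor of $C$ if $|S|=k$, and for the minor of
$C_{\{1\}}$ if $|S|=k+2$. A \emph{coordinate flag} is a flag whose two members
are coordinate subspaces. A \emph{shift} is a one-parameter family $u(t)$ of
column operations which adds $\epsilon t$ times column $p$ to column $q$, for
fixed $p\ne q$ and a fixed sign $\epsilon$. As in \cite{BHL}, the columns $p$
and $q$ need not be adjacent.

\begin{definition}
A \emph{shift cell} of dimension $m\ge0$ is a subset of a single stratum which
is the image of a map
\[
\RR_{>0}^m\to\Gr_{\ge0}(k,n;1),\qquad
(t_1,\dots,t_m)\mapsto F_0\,u_1(t_1)\cdots u_m(t_m),
\]
where $F_0$ is a coordinate flag and the $u_j$ are shifts. We require the map to
be a homeomorphism onto its image, with inverse given by rational functions of
the minors.
\end{definition}

Signed permutation matrices send coordinate flags to coordinate flags, and
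conjugate shifts into shifts. Hence the rotation of a shift cell is a shift
cell.

Let $E$ be the flag formed by the spans of $e_1,\dots,e_k$ and of
$e_1,\dots,e_{k+2}$. \emph{Lusztig's nonnegative part} $\Lus(k,n)$ is the
closure of the set of flags $Eg$ with $g$ totally positive \cite{Lus}. It is
contained in $\Gr_{\ge0}(k,n;1)$, and it will supply the base case of our
induction.

\begin{theorem}[{\cite[Theorem 1.1]{BK}}]\label{thm:BK}
If $V\subset U\subset W$ are nonnegative subspaces of dimensions $k$, $k+1$, and
$k+2$, then $(V,W)\in\Lus(k,n)$.
\end{theorem}

Indeed, Bloch and Karp show that a flag of nonnegative subspaces of consecutive
dimensions is nonnegative in Lusztig's sense, and we then forget $U$.

\begin{theorem}[\cite{Rie,MR,KW}]\label{thm:MR}
The set $\Lus(k,n)$ is a disjoint union of finitely many shift cells.
\end{theorem}

To match this statement with its sources, recall that Rietsch's cells are
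isomorphic projections of cells of the complete flag variety
\cite[Section 6]{Rie}. Marsh and Rietsch \cite{MR} parametrize each of these by
applying to the standard flag a product of bridges and signed permutation
matrices, and they recover the parameters as ratios of products of minors.
Moving the signed permutation matrices to the start of the product turns the
bridges into shifts. Finally, the set of nonzero flag minors is constant on each
cell \cite{KW}. A summary of these results is given in \cite[Section 2]{BEW}.

\section{The one-loop Grassmannian is a union of shift cells}\label{sec:cells}

In this section we prove our main result.

\begin{theorem}\label{thm:cells}
For all $k\ge0$ and $n\ge k+2$, every stratum of $\Gr_{\ge0}(k,n;1)$, and hence
the whole space, is a disjoint union of finitely many shift cells.
\end{theorem}

The proof rests on the following statement.

\begin{theorem}\label{thm:common}
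Let $(V,W)\in\Gr_{\ge0}(k,n;1)$ have positroids $M$ and $N$. If $N$ has no loops
and $M$ has no coloops, then there is an $i\in[n]$ such that $M$ and $N$ are
both closed at $i$.
\end{theorem}

Fix a flag satisfying these hypotheses. Let $w_i\in\RR^{k+2}$ be the columns of
$C_{\{1\}}$ and let $v_i\in\RR^k$ be the columns of $C$, both extended to all
$i\in\ZZ$ as in Section \ref{sec:positroids}. The two extensions use the same
sign, so $v_i=\pi(w_i)$ for all $i\in\ZZ$, where $\pi:\RR^{k+2}\to\RR^k$ is a
coordinate projection. For a set $I$ of indices, we write $w_I$ and $v_I$ for
the corresponding lists of vectors in increasing order, and we define
\[
\delta(I)=r_N(I)-r_M(I)=\dim\big(\Span(w_I)\cap\ker\pi\big).
\]
The second expression shows that $\delta$ takes values in $\{0,1,2\}$, and that
$\delta(I)\le\delta(I')$ whenever $I\subseteq I'$.

Let $f$ and $g$ be the bounded affine permutations of $M$ and $N$. Every linear
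relation among the $w_i$ also holds among the $v_i$, so $f(i)\le g(i)$. Our
hypotheses say that $g(i)>i$ and $f(i)<i+n$ for all $i$. Put
\[
\alpha(i)=\delta([i+1,f(i)-1]),\qquad \beta(i)=\delta([i,f(i)]).
\]

The next lemma contains the comparison of signs. Like the one in
\cite[Theorem 5.1]{ARW}, it can be viewed on a face of each polytope, namely the
face on which the coordinate sums over these two intervals are largest.

\begin{lemma}\label{lem:sign}
If $f(i)<g(i)$, then $\beta(i)=\alpha(i)+1$. If $f(i)=g(i)$, then
$\beta(i)=\alpha(i)$, and this number is even.
\end{lemma}

\begin{proof}
Let $j=f(i)$. If $j=i$, then $v_i=0\ne w_i$. In this case $f(i)<g(i)$,
$\alpha(i)=0$, and $\beta(i)=1$, as claimed.

Now suppose that $i<j<i+n$, and let $O=[i+1,j-1]$. The vector $v_i$ lies in
$\Span(v_O,v_j)$ but not in $\Span(v_O)$. Therefore $v_j\notin\Span(v_O)$ and
$r_M([i,j])=r_M(O)+1$. It also follows that neither $w_i$ nor $w_j$ lies in
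$\Span(w_O)$.

If $g(i)>j$, then $w_i\notin\Span(w_O,w_j)$. Hence $r_N([i,j])=r_N(O)+2$, which
gives $\beta(i)=\alpha(i)+1$.

If $g(i)=j$, then $r_N([i,j])=r_N(O)+1$, which gives $\beta(i)=\alpha(i)$.
Moreover, there is a scalar $\lambda\ne0$ with
\[
w_i-\lambda w_j\in\Span(w_O),\qquad\text{and hence}\qquad
v_i-\lambda v_j\in\Span(v_O).
\]
Let $P$ be a basis of $O$ in $N$. Then $P\cup\{i\}$ is a basis of $[i,j]$, so we
can complete it to a basis of $N$ by a set $Q\subseteq[j+1,i+n-1]$. We have
\[
\det(w_i,w_P,w_Q)=\lambda\det(w_j,w_P,w_Q)=(-1)^{|P|}\lambda\det(w_P,w_j,w_Q).
\]
The first and last determinants have their columns in increasing order, so they
are nonnegative by \eqref{eq:cyclic}, and the first is nonzero. Thus $\lambda$
has sign $(-1)^{r_N(O)}$. The same computation in $M$ shows that $\lambda$ has
sign $(-1)^{r_M(O)}$. Therefore $\alpha(i)=r_N(O)-r_M(O)$ is even.
\end{proof}

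\begin{proof}[Proof of Theorem \ref{thm:common}]
Let $h(i)=\alpha(i)+\beta(i)$, so that $h(i+n)=h(i)$. By Lemma \ref{lem:sign},
\begin{equation}\label{eq:h}
h(i)\in\{0,1,3,4\},\quad\text{and $h(i)$ is odd exactly when $f(i)<g(i)$.}
\end{equation}
Suppose that the theorem fails. By Lemma \ref{lem:closed}, for every $i\in\ZZ$
we have $f(i)>f(i+1)$ or $g(i)>g(i+1)$. We claim that $h(i)\ge h(i+1)$ for every
$i$, and that equality implies $g(i)>g(i+1)$.

\smallskip
\noindent\emph{Case 1: $f(i)>f(i+1)$.} Then
$[i+1,f(i+1)]\subseteq[i+1,f(i)-1]$, so
\[
\alpha(i+1)\le\beta(i+1)\le\alpha(i)\le\beta(i).
\]
Hence $h(i)\ge h(i+1)$. If equality holds, then all four numbers agree. Lemma
\ref{lem:sign} then gives $g(i)=f(i)>f(i+1)=g(i+1)$.

\smallskip
\noindent\emph{Case 2: $f(i)\le f(i+1)$.} Then $g(i)>g(i+1)$ by our assumption,
so
\[
f(i)\le f(i+1)\le g(i+1)<g(i).
\]
In particular $h(i)$ is odd, so $h(i)\ge1$. Let $I=[i+1,f(i+1)]$. The displayed
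inequalities show that $v_i\in\Span(v_I)$ and $w_i\notin\Span(w_I)$. Therefore
\[
\beta(i+1)=\delta(I)=\delta(I\cup\{i\})-1\le1.
\]
This gives $h(i+1)\le2$. The value $2$ is excluded by \eqref{eq:h}, so
$h(i+1)\le1\le h(i)$.

\smallskip
This proves the claim. Being periodic and weakly decreasing, $h$ is constant.
Then $g(i)>g(i+1)$ for all $i$, which contradicts $g(i+n)=g(i)+n$.
\end{proof}

\begin{remark}
The signs are essential: it is not enough that $M$ and $N$ be positroids with
$M$ a quotient of $N$. On the ground set $[8]$, let $M$ have rank $2$ and
nonbases $12,34,56,78$, and let $N$ have rank $4$ and nonbases
$2345,4567,6781,8123$. Both are positroids, and every flat of $M$ is a flat of
$N$. However, $M$ is not closed at any even $i$, and $N$ is not closed at any
odd $i$. Here $h(i)=2$ for all even $i$.
\end{remark}

We can now remove a common bridge. For a single subspace this procedure is due
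to \cite{ABC,Lam}. For a flag, the minor that vanishes first may belong to
either subspace, and so the stratum splits into several pieces.

Given a type $\B$ and an index $i$, let $\mathcal T_i(\B)$ be the set of types
$\B'\ne\B$ such that
\begin{equation}\label{eq:closure}
\B=\B'\cup\{S^+\mid S\in\B'\text{ is movable at }i\}.
\end{equation}

\begin{lemma}\label{lem:remove}
Suppose that $\B$ is closed at $i$ and has a member that is movable at $i$. Then
$(F',t)\mapsto F'x_i(t)$ is a bijection
\[
\bigsqcup_{\B'\in\mathcal T_i(\B)}\Str(\B')\times\RR_{>0}\longrightarrow\Str(\B).
\]
On the image of each piece, $t$ is a fixed ratio of two nonvanishing minors.
\end{lemma}

\begin{proof}
By \eqref{eq:bridge}, if $F'$ is a nonnegative flag of type $\B'$ and $t>0$,
then the type of $F'x_i(t)$ is the right-hand side of \eqref{eq:closure}. So the
map is well defined. For $F\in\Str(\B)$ put
\[
\tau(F)=\min\big\{\Delta_{S^+}(F)/\Delta_S(F)\ \big|\ S\in\B\text{ is movable at }i\big\}.
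\]
By our hypotheses, this is the minimum of a nonempty set of positive numbers. By
\eqref{eq:bridge}, the flag $F'=Fx_i(-\tau(F))$ is nonnegative, and one of the
minors indexed by $\B$ vanishes on it. Since $F=F'x_i(\tau(F))$, the type of
$F'$ lies in $\mathcal T_i(\B)$. Hence the map is onto.

Now let $F=F'x_i(t)$, where $t>0$ and $F'$ has type $\B'\in\mathcal T_i(\B)$.
The types $\B$ and $\B'$ have the same movable members, and for each such member
$S$ we have
\[
\frac{\Delta_{S^+}(F)}{\Delta_S(F)}=t+\frac{\Delta_{S^+}(F')}{\Delta_S(F')}\ge t.
\]
Since $\B'\ne\B$, some movable $S\in\B'$ has $S^+\notin\B'$, and equality holds
for this $S$. Thus $t=\tau(F)$, which proves injectivity. The set $S$ can be
chosen to depend only on $\B'$, which proves the last statement.
\end{proof}

We combine these results into a list of reductions. Let
\begin{align*}
\iota_0&:\Gr_{\ge0}(k,n-1;1)\to\Gr_{\ge0}(k,n;1),
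 & (V,W)&\mapsto(V\oplus0,\ W\oplus0),\\
\iota_1&:\Gr_{\ge0}(k-1,n-1;1)\to\Gr_{\ge0}(k,n;1),
 & (V,W)&\mapsto(V\oplus\RR,\ W\oplus\RR)
\end{align*}
be the embeddings that append a loop or a coloop to both positroids.

\begin{proposition}\label{prop:reduce}
After a suitable rotation, every nonempty stratum $\Str(\B)$ of
$\Gr_{\ge0}(k,n;1)$ satisfies one of the following conditions.
\begin{enumerate}
\item[(a)] It is the image under $\iota_0$ or $\iota_1$ of a stratum whose type
has $|\B|$ members.
\item[(b)] It is contained in $\Lus(k,n)$.
\item[(c)] The hypotheses of Lemma \ref{lem:remove} hold for some $i$.
\end{enumerate}
\end{proposition}

\begin{proof}
Let $M$ and $N$ be the positroids of the stratum. Suppose first that $N$ has a
loop or $M$ has a coloop, and rotate so that this element is $n$. In the first
case $V\subset W\subseteq\RR^{n-1}$ for every flag of the stratum, and in the
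second case $e_n\in V\subset W$. So (a) holds.

Suppose next that $N$ has a coloop which is not a coloop of $M$, and rotate so
that it is $n$. For every flag of the stratum we have $e_n\in W-V$, so
$U=V+\RR e_n$ has dimension $k+1$ and lies between $V$ and $W$. Appending $e_n$
to $C$ as a last row gives a matrix for $U$. Its minor on $S\cup\{n\}$ is
$\Delta_S(C)$, and its minors avoiding $n$ are zero. Thus $U$ is nonnegative,
and (b) follows from Theorem \ref{thm:BK}.

In the remaining case $N$ has no loops, and neither matroid has a coloop. By
Theorem \ref{thm:common}, $\B$ is closed at some $i$. Since $i$ is not a loop of
$N$ and $i+1$ is not a coloop of $N$, we can extend $\{i\}$ to a basis of $N$
that avoids $i+1$. So (c) holds.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:cells}]
We use induction on $n+|\B|$. Rotation preserves this number and preserves shift
cells, so we may apply Proposition \ref{prop:reduce}.

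In case (a) we use the induction hypothesis, noting that $\iota_0$ and $\iota_1$
send shift cells to shift cells. In case (b), each cell of Theorem \ref{thm:MR}
lies in a single stratum, so $\Str(\B)$ is a union of some of these cells.

In case (c), every $\B'\in\mathcal T_i(\B)$ is a proper subset of $\B$. By
induction, each $\Str(\B')$ is a finite disjoint union of shift cells $\Pi$. By
Lemma \ref{lem:remove}, the sets
\[
\{F'x_i(t)\mid F'\in\Pi,\ t>0\}
\]
partition $\Str(\B)$. Each of them is a shift cell. Indeed, from a point $F$ we
recover $t$ as a ratio of two nonvanishing minors, then $F'=Fx_i(-t)$, and then
the parameters of $F'$ in $\Pi$. All of these steps are rational and continuous.
\end{proof}

\begin{example}
Let $k=1$ and $n=4$, and remove the bridge $x_1$ from a positive flag. Here
$\tau$ is the smaller of $\Delta_2/\Delta_1$ and $\Delta_{234}/\Delta_{134}$, so
the positive stratum is divided according to the sign of
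\[
\Delta_2\Delta_{134}-\Delta_1\Delta_{234}=\Delta_3\Delta_{124}-\Delta_4\Delta_{123}.
\]
If the flag is viewed as a convex quadrilateral, this expression vanishes when
the sides $12$ and $34$ are parallel. This is one of the walls found in
\cite[Section 3.3]{BHL}.
\end{example}

\begin{corollary}
The cells of dimension $k(n-k)+2(n-k-2)$ in Theorem \ref{thm:cells} are disjoint
open sets whose union is dense in $\Gr_{\ge0}(k,n;1)$. Moreover, the flags
defined over $\QQ$ are dense in every stratum. In particular, every pair of
positroids realized by a nonnegative real flag of ranks $k$ and $k+2$ is
realized by a nonnegative rational one.
\end{corollary}

\begin{proof}
The given number is the dimension of the manifold $\Gr(k,n;1)$. Cells of this
dimension are open by invariance of domain, and the other cells are
semialgebraic sets of smaller dimension. The first statement follows because the
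open set $\Gr_{>0}(k,n;1)$ is dense in $\Gr_{\ge0}(k,n;1)$. For the second,
choose rational parameters in each cell.
\end{proof}

\section{Every positive one-loop flag comes from a planar network}
\label{sec:networks}

We describe boundary measurements in terms of matchings, as in \cite{Lam,Spe}.
The following definition is a version of the diagrams of \cite{BH,BHL}; see
\cite{Gal} for related classes of punctured graphs.

\begin{definition}
A \emph{planar network with $L$ hidden pairs} is a finite bipartite graph $G$,
with black and white vertices and positive edge weights, embedded in a disk. It
has $n$ white \emph{boundary vertices} $1,\dots,n$ in cyclic order on the
boundary of the disk, and $2L$ distinct white \emph{hidden vertices}
$a_1,b_1,\dots,a_L,b_L$ in the interior. We require that each $a_\ell$ can be
joined to $b_\ell$ by an arc in the disk, in such a way that the arcs are
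disjoint and meet $G$ only at their endpoints. All remaining vertices are called
\emph{ordinary}.
\end{definition}

The weight of a matching is the product of the weights of its edges. For
$J\subseteq[L]$ and $S\subseteq[n]$, let $Z_J(S)$ be the total weight of the
matchings that cover precisely the ordinary vertices, the boundary vertices in
$S$, and the hidden vertices $a_\ell,b_\ell$ with $\ell\notin J$.

\begin{definition}
The network $G$ \emph{represents} a point of $\Gr_{\ge0}(k,n;L)$ if there are
positive constants $c,c_1,\dots,c_L$ such that
\[
Z_J(S)=c\,\Big(\prod_{\ell\in J}c_\ell\Big)\,\Delta_S(C_J)
\]
for all $J\subseteq[L]$ and all $S$ of size $k+2|J|$.
\end{definition}

For $L=0$, Postnikov's theorem says that every point is represented. We prove
the following analogue.

\begin{theorem}\label{thm:networks}
Every point of $\Gr_{>0}(k,n;1)$ is represented by a planar network with one
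hidden pair, and every point of $\Gr_{\ge0}(k,n;1)$ is a limit of such points.
For given $k$ and $n$, finitely many underlying graphs suffice.
\end{theorem}

We first check that our operations on flags can be carried out on networks.

\begin{lemma}\label{lem:ops}
The flag $E$ is represented by a network. If a flag is represented by a network,
then so are its images under the rotation, the embeddings $\iota_0$ and
$\iota_1$, the bridges $x_i(t)$ with $t>0$, and all totally positive matrices
$g$. The new underlying graph does not depend on the old weights, on $t$, or on
$g$.
\end{lemma}

\begin{proof}
The rotation relabels the boundary vertices. For $\iota_0$ we add an isolated
boundary vertex, and for $\iota_1$ we add a boundary vertex joined to a black
leaf. For $k=0$ and $n=2$, the flag $E$ is represented by two disjoint paths of
length two, from $a_1$ to $1$ and from $b_1$ to $2$. The general $E$ is obtained
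from this one by rotations and embeddings.

Next, attach to each boundary vertex $j$ a path $j,\hat\jmath,j'$ with edges of
weight $1$, where $\hat\jmath$ is black and $j'$ is white. Enlarge the disk,
take the $j'$ as the new boundary vertices, and declare $j$ and $\hat\jmath$ to
be ordinary. A matching covers $j'$ exactly when it covers $j$ by an old edge,
so the numbers $Z_J(S)$ do not change. Changing the weight of the edge
$\hat\jmath j'$ rescales column $j$.

Now add an edge of weight $t$ from $\hat\imath$ to $(i+1)'$, which preserves
planarity. A matching that uses this edge covers $i$ by an old edge, does not
cover $i+1$ by an old edge, and covers $(i+1)'$ but not $i'$. So the effect on
the $Z_J(S)$ is exactly \eqref{eq:bridge}. The opposite bridges are handled
symmetrically. Totally positive matrices are products of these operations in a
fixed order.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:networks}]
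Call a set of flags \emph{approximable} if it lies in the closure of the set of
flags represented by the weightings of finitely many graphs. By Lemma
\ref{lem:ops}, the set $\Lus(k,n)$ is approximable. By the same lemma and
continuity, if $X$ is approximable, then so are its rotation, its images under
$\iota_0$ and $\iota_1$, and the set $\{Fx_i(t)\mid F\in X,\ t>0\}$. Induction
on $n+|\B|$, using Proposition \ref{prop:reduce} and Lemma \ref{lem:remove},
shows that every stratum is approximable. Hence there are finitely many graphs
whose weightings represent a dense subset $R$ of $\Gr_{\ge0}(k,n;1)$.

Now let $F\in\Gr_{>0}(k,n;1)$. Consider the totally positive matrices $g$ for
which $Fg^{-1}$ is positive. They form an open subset of $\GL_n(\RR)$, which is
nonempty because $g$ can be taken close to the identity. Since $\GL_n(\RR)$ acts
transitively on $\Gr(k,n;1)$, the map $g\mapsto Fg^{-1}$ is open. So these flags
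$Fg^{-1}$ form a nonempty open subset of $\Gr_{>0}(k,n;1)$, and one of them,
say $F'$, lies in $R$. By Lemma \ref{lem:ops}, the flag $F=F'g$ is represented
by a network whose graph belongs to a fixed finite list.
\end{proof}

\section{Planar networks do not suffice at two loops}\label{sec:two}

We conclude by showing that Theorem \ref{thm:networks} does not extend to any
higher loop order.

\begin{theorem}\label{thm:two}
Let $L\ge2$, $k\ge1$, and $n\ge k+2L+1$. Then $\Gr_{>0}(k,n;L)$ has a nonempty
open subset no point of which is represented by a planar network with $L$ hidden
pairs.
\end{theorem}

The obstruction is a quadratic inequality. We obtain it by superposing two
matchings, as in Kuo's condensation method \cite{Kuo}.

\begin{lemma}\label{lem:ineq}
Let $G$ be a planar network with $L\ge2$ hidden pairs and $n\ge6$, and let
$K\subseteq[7,n]$. For $S\subseteq[6]$ write $z^J_S=Z_J(S\cup K)$. Then
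\begin{equation}\label{eq:ineq}
z^{\emptyset}_{2}\,z^{12}_{13456}\ \le\
z^{\emptyset}_{1}\,z^{12}_{23456}+z^{\emptyset}_{3}\,z^{12}_{12456}
+z^{1}_{126}\,z^{2}_{345}+z^{2}_{126}\,z^{1}_{345}.
\end{equation}
\end{lemma}

\begin{proof}
Add the arcs $a_1b_1$ and $a_2b_2$ to $G$ as edges of weight $1$. The new graph
is still embedded in the disk. For $J\subseteq\{1,2\}$, the number $z^J_S$ is
the total weight of its matchings that cover all nonboundary vertices, cover
exactly $S\cup K$ on the boundary, and use exactly the arcs indexed by $J$.
Counting black and white vertices shows that $|S|-2|J|$ is the same for all of
these matchings.

Let $(\mu,\nu)$ be a pair of matchings counted by the left-hand side. Their
symmetric difference consists of cycles and of three disjoint paths that pair up
the vertices $1,\dots,6$. By planarity, this pairing is one of
\[
12|34|56,\qquad 12|36|45,\qquad 14|23|56,\qquad 16|23|45,\qquad 16|25|34.
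\]
Each of these contains one of the pairs $12$, $23$, $16$. Take the first of the
three that occurs, and exchange the edges of $\mu$ and $\nu$ along the
corresponding path. We get a pair $(\mu',\nu')$ with the same product of
weights, and each of the two arcs lies in exactly one of $\mu'$ and $\nu'$.

Within $[6]$, the matching $\mu'$ covers $\{1\}$, $\{3\}$, or $\{1,2,6\}$, and
$\nu'$ covers the complement. By the count above, $\mu'$ uses no arc in the
first two cases and exactly one arc in the third. So $(\mu',\nu')$ is counted by
the right-hand side. The exchange does not alter the symmetric difference, so
the path can be recovered from $(\mu',\nu')$. Hence the map
$(\mu,\nu)\mapsto(\mu',\nu')$ is injective.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:two}]
We begin with $(k,n,L)=(1,6,2)$. Let
\begin{gather*}
C=\begin{pmatrix}1&1&0&0&2&1\end{pmatrix},\\
D_1=\begin{pmatrix}0&1&1&0&0&0\\0&0&1&1&0&0\end{pmatrix},\qquad
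D_2=\begin{pmatrix}0&0&1&0&-2&-1\\0&0&0&1&1&0\end{pmatrix}.
\end{gather*}
Writing $e_{ij}=e_i\wedge e_j$ and so on, the exterior products of the rows of
these matrices are
\begin{gather*}
\gamma=e_1+e_2+2e_5+e_6,\\
\omega_1=e_{23}+e_{24}+e_{34},\qquad
\omega_2=e_{34}+e_{35}+2e_{45}+e_{46}+e_{56}.
\end{gather*}
The minors of the matrices $C_J$ are the coefficients of $\gamma$ and of
\begin{align*}
\gamma\wedge\omega_1&=e_1\wedge\omega_1+e_{234}+\omega_1\wedge(2e_5+e_6),\\
\gamma\wedge\omega_2&=(e_1+e_2)\wedge\omega_2+2e_{345}+e_{346}+e_{356},\\
\gamma\wedge\omega_1\wedge\omega_2&=e_{12345}+e_{12346}+e_{12356}+e_{12456}+e_{13456}.
\end{align*}
All of them are nonnegative, so we have a point of $\Gr_{\ge0}(1,6;2)$.
Substitute its minors for the $z^J_S$ in \eqref{eq:ineq}. The left-hand side is
$1$. The right-hand side is $0$, since
$z^{12}_{23456}=z^\emptyset_3=z^1_{126}=z^2_{126}=0$.

In general, put $K=[7,k+5]$. Pad the three matrices with zero columns, and
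append to $C$ the rows $e_j$ for $j\in K$, in increasing order. For
$3\le\ell\le L$, let $D_\ell$ have rows $e_{k+2\ell}$ and $e_{k+2\ell+1}$. This
gives a point of $\Gr_{\ge0}(k,n;L)$ whose minors $\Delta_{S\cup K}(C_J)$, for
$S\subseteq[6]$ and $J\subseteq\{1,2\}$, are the ones computed above. So they
again violate \eqref{eq:ineq}.

Rescaling the minors of each $C_J$ by $c\prod_{\ell\in J}c_\ell$ multiplies
every term of \eqref{eq:ineq} by $c^2c_1c_2$. Hence the points whose minors
violate \eqref{eq:ineq} form a well defined open subset of $\Gr_{\ge0}(k,n;L)$,
and by Lemma \ref{lem:ineq} none of them is represented by a network. This open
set is nonempty, so it meets the dense subset $\Gr_{>0}(k,n;L)$.
\end{proof}

\begin{remark}
Theorem \ref{thm:two} concerns the loop Grassmannian, and not its image under
the amplituhedron map. That map has fibers of positive dimension when $n>k+4$,
so the theorem is consistent with the tilings in \cite{Gal}.
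\end{remark}

\end{document}
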